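\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumerate}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathds 1}
\newcommand{\gS}{\mathfrak S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\eF}{\epsilon_F}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Ground states of slice-like defects in the Fermi sea: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A planar defect in a metal displaces infinitely many electrons, and there is no spectral gap to control them. Canc\`es, Cao and Stoltz studied such defects in the homogeneous electron gas within reduced Hartree--Fock theory. They proved that ground states exist, that Yukawa ground states converge to Coulomb ones, and that the Yukawa ground state is the unique solution of a self-consistent equation. We give a short, self-contained proof of all these results. The density is controlled by integrating the state over the in-plane momentum, with no Lieb--Thirring inequality. The equation follows from variations of rank two, with no regularization of the Hamiltonian. As a by-product, uniqueness and the self-consistent equation extend to the Coulomb interaction.
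\end{abstract}

\section{Introduction}

The electronic ground state of a crystal with a defect can be defined by minimizing the energy relative to the perfect crystal. For local defects in insulators, this was done in the reduced Hartree--Fock (rHF) model by Canc\`es, Deleurence and Lewin~\cite{CDL}, building on work on the Dirac sea~\cite{HLS}. Their analysis uses the gap at the Fermi level.

The free electron gas has no such gap. Its local perturbations were treated by Frank, Lewin, Lieb and Seiringer~\cite{FLLS}. They proved a Lieb--Thirring inequality at positive density, and showed that the perturbed spectral projector minimizes the relative energy in an external potential~\cite[Theorems~2.1 and~2.3]{FLLS}.

Canc\`es, Cao and Stoltz~\cite{CCS} adapted these methods to defects that are invariant under the translations of a plane. A state is then a family of operators $Q_q$ on $L^2(\R)$, indexed by a momentum $q\in\R^2$. The proof of their main results~\cite[Theorems~2.6 and~2.7]{CCS} has two long steps. The first bounds the density. It combines three Lieb--Thirring type estimates at fixed $q$, one of which has a Peierls singularity, with weighted H\"older inequalities in $q$. The second shows that the spectral projector of the mean-field Hamiltonian has finite relative energy, and computes this energy. It involves an artificial gap depending on $q$, contour integrals that avoid the eigenvalues in this gap, the removal of the gap, and approximation by finite-rank states. We are not aware of another proof.

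In this note, each of the two steps is replaced by an elementary argument.
\begin{enumerate}[(i)]
\item We integrate over $q$ before estimating anything. The operator $\int Q_q\,dq$ is Hilbert--Schmidt, because the product of two nonnegative matrices has nonnegative trace. Its kernel is even in $H^1(\R^2)$, so that the density belongs to $L^2(\R)$ and is weakly continuous in the state.
\item We never estimate the spectral projector. The linearized problem has a minimizer by compactness, and two explicit variations force every minimizer to equal the projector. That the projector has finite energy is then a consequence.
\end{enumerate}
The idea of integrating out the in-plane momentum is due to Gontier, Lahbabi and Maichine~\cite[Theorem~2.6]{GLM}. For a slab in vacuum, they showed that the kinetic energy per unit area controls $\Tr(G^2)$, where $G$ is the resulting nonnegative trace-class operator. Inequality~\eqref{eq:HS} below is a version of their bound relative to the Fermi sea, where the operator has no sign and need not be trace-class. The relative kinetic energy and inequality~\eqref{eq:Q2} are taken from~\cite{HLS,FLLS,CCS}. The direct method and the convexity arguments are standard, and are used as in~\cite{CDL,CCS}. No theorem of these papers is invoked: we only use textbook facts on self-adjoint operators, Schatten classes and weak compactness.

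\medskip

Section~\ref{sec:model} recalls the model and states the results. The theorems of~\cite{CCS} are proved in Section~\ref{sec:proofs}. The appendix, which is not needed for them, establishes the self-consistent equation for the Coulomb interaction, a question left open in~\cite[Remark~2.8]{CCS}.

\section{Description of the model}
\label{sec:model}

We write $\|\cdot\|$ for the operator norm, and $\gS_1$, $\gS_2$ for the trace-class and Hilbert--Schmidt operators on $L^2(\R)$. The Fourier transform is unitary, $x_\pm=\max(\pm x,0)$, and $P^\perp=1-P$. The Fermi level $\eF>0$ is fixed. Charge distributions and potentials are real-valued.

\subsection{Functional setting}

After a Fourier transform in $(x,y)$, an operator on $L^2(\R^3)$ commuting with the translations in $(x,y)$ becomes a measurable family of operators on $L^2(\R)$, indexed by $q\in\R^2$. We identify the operator with this family, and always write $s=|q|^2/2$ and $s'=|q'|^2/2$. Let $T=-\frac12\Delta$ and
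\[
h=-\frac12\frac{d^2}{dz^2}-\eF .
\]
The fibers of $T-\eF$ and of the Fermi sea $\gamma_0=\one(T\le\eF)$ are respectively
\[
H_q=h+s,\qquad P_s=\one(h+s\le0).
\]

Let $S\ge0$ be bounded and let $a=f(h)$, where $0\le f(t)\le C(1+|t|)$. We set
\begin{equation}\label{eq:trace}
\Tr(aS):=\|a^{1/2}S^{1/2}\|_{\gS_2}^2=\sum_{j}\langle a^{1/2}\phi_j,S\,a^{1/2}\phi_j\rangle\in[0,+\infty],
\end{equation}
where $(\phi_j)$ is the Hermite basis, whose span is a core for $a^{1/2}$. This quantity is additive and monotone in both $f$ and $S$, and by Tonelli's theorem it commutes with integrals in either of them. For $f$ this is seen from the first expression and the spectral theorem, and for $S$ from the second.

\subsection{Renormalized energies}

Consider an $(x,y)$-translation invariant operator $\gamma=\gamma_0+Q$ with $0\le\gamma\le1$. Put $Q_q^{++}=P_s^\perp Q_qP_s^\perp\ge0$ and $Q_q^{--}=P_sQ_qP_s\le0$. The renormalized kinetic free energy per unit area, denoted by $\underline{\Tr}((T-\eF)Q)$ in~\cite{CCS}, is
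\[
\cT(Q)=\frac1{(2\pi)^2}\int_{\R^2}e_Q(q)\,dq,
\]
where
\begin{equation}\label{eq:e}
e_Q(q)=\Tr\big(|H_q|(Q_q^{++}-Q_q^{--})\big)=\Tr\big((H_q)_+\gamma_q\big)+\Tr\big((H_q)_-(1-\gamma_q)\big).
\end{equation}
Let $\cK$ be the set of all such $Q$ with $\cT(Q)<\infty$. It is convex, and $\cT$ is affine on it. The inequality $\gamma_q^2\le\gamma_q$ reads $Q_q^2\le Q_q^{++}-Q_q^{--}$, whence
\begin{equation}\label{eq:Q2}
\big\||H_q|^{1/2}Q_q\big\|_{\gS_2}^2\le e_Q(q).
\end{equation}
The Hilbert--Schmidt condition in~\cite[Definition~2.2]{CCS} is therefore automatic, and $\cK$ is the set defined there. We show in Proposition~\ref{prop:density} that every $Q\in\cK$ has a density $\rho_Q\in L^2(\R)$.

We write $Q_n\wto Q$ when the following three convergences hold:
\begin{enumerate}[(a)]
\item $Q_n\to Q$ weakly-$*$ in $L^\infty(\R^2;\mathcal L(L^2(\R)))$, that is, against $L^1(\R^2;\gS_1)$;
\item $|T-\eF|^{1/2}Q_n\to|T-\eF|^{1/2}Q$ weakly in $L^2(\R^2;\gS_2)$;
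\item $\rho_{Q_n}\to\rho_Q$ weakly in $L^2(\R)$.
\end{enumerate}

The Yukawa ($m>0$) and Coulomb ($m=0$) interactions are given by
\[
D_m(f,g)=2\int_\R\frac{\overline{\widehat f(k)}\,\widehat g(k)}{k^2+m^2}\,dk,\qquad D_m(f)=D_m(f,f).
\]
For $f\in H^{-1}(\R)$, the energy $D_m(f)$ is finite if $m>0$, and increases to $D_0(f)\in[0,+\infty]$ as $m\downarrow0$.

\subsection{Statement of the results}

For a nuclear defect $\nu\in H^{-1}(\R)$ and $m\ge0$, consider the problem
\begin{equation}\label{eq:min}
\boxed{I_{\nu,m}=\inf_{Q\in\cK}\cE_{\nu,m}(Q),\qquad \cE_{\nu,m}(Q)=\cT(Q)+\frac12D_m(\rho_Q-\nu).}
\end{equation}
For $m=0$, the energy is finite exactly on $\cF_\nu=\{Q\in\cK\mid D_0(\rho_Q-\nu)<\infty\}$, and $I_{\nu,0}=+\infty$ if this set is empty. Recall that $L^1(\R)\subset H^{-1}(\R)$.

\begin{theorem}[Existence of minimizers and Coulomb limit]\label{thm:exist}
Let $\nu\in H^{-1}(\R)$.
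\begin{enumerate}[(1)]
\item For $m>0$, the infimum~\eqref{eq:min} is attained, and any two minimizers have the same density.
\item The same holds for $m=0$ whenever $\cF_\nu\ne\emptyset$. This condition is satisfied if $(1+|z|)\nu\in L^1(\R)$.
\item The map $m\mapsto I_{\nu,m}$ is continuous and non-increasing on $(0,+\infty)$, and
\[
\lim_{m\to+\infty}I_{\nu,m}=0,\qquad\lim_{m\to0}I_{\nu,m}=I_{\nu,0}.
\]
If $\cF_\nu\neq\emptyset$, $m_n\downarrow0$ and $Q_n$ minimizes $\cE_{\nu,m_n}$, then $Q_n\wto Q$ along a subsequence, where $Q$ minimizes $\cE_{\nu,0}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Uniqueness and self-consistent equation, Yukawa case]\label{thm:scf}
For $\nu\in H^{-1}(\R)$ and $m>0$, problem~\eqref{eq:min} has exactly one minimizer $Q_{\nu,m}$. It is the only $Q\in\cK$ such that
\begin{equation}\label{eq:scf}
\gamma_0+Q=\one(T+V\le\eF),\qquad V=\frac{\mathrm e^{-m|\cdot|}}{m}\star(\rho_Q-\nu).
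\end{equation}
\end{theorem}

These two statements contain Theorems~2.6 and~2.7 of~\cite{CCS}. There, the equality $\lim_{m\to0}I_{\nu,m}=I_{\nu,0}$ is stated under the assumption $(1+|z|)\nu\in L^1(\R)$. They are proved in Sections~\ref{sec:exist} and~\ref{sec:scf}. The following complement is proved in Appendix~\ref{app}.

\begin{theorem}[Uniqueness and self-consistent equation, Coulomb case]\label{thm:coulomb}
Let $\nu\in H^{-1}(\R)$ with $\cF_\nu\neq\emptyset$. Then $\cE_{\nu,0}$ has exactly one minimizer $Q_{\nu,0}$, and $Q_{\nu,m}\wto Q_{\nu,0}$ as $m\to0$. It is the only $Q\in\cK$ for which there is $V\in H^1(\R)$ with
\begin{equation}\label{eq:scf0}
\gamma_0+Q=\one(T+V\le\eF),\qquad -V''=2(\rho_Q-\nu).
\end{equation}
\end{theorem}

\section{Proofs of the results}
\label{sec:proofs}

We use the measure $d\mu(q)=dq/(2\pi)$, whose image under $q\mapsto s$ is the Lebesgue measure on $(0,+\infty)$. In particular, $\int e_Q\,d\mu=2\pi\cT(Q)$ and $\int P_s\,d\mu=h_-$.

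\subsection{Densities of operators in $\cK$}

\begin{prop}\label{prop:density}
Every $Q\in\cK$ is locally trace-class on $L^2(\R^3)$. Its density depends only on $z$, and
\begin{equation}\label{eq:rho}
\|\rho_Q\|_{L^2(\R)}\le C\big(\cT(Q)^{1/2}+\cT(Q)^{3/4}\big),
\end{equation}
where $C$ depends only on $\eF$.
\end{prop}

Let $Q\in\cK$. We always have $\|Q_q\|\le1$. If $s>\eF$, then $P_s=0$ and $H_q\ge s-\eF$, so that
\begin{equation}\label{eq:tail}
\|Q_q\|\le\Tr\gamma_q\le\frac{e_Q(q)}{s-\eF}.
\end{equation}
Hence $\int\|Q_q\|\,d\mu<\infty$, and the weak integrals
\[
A_Q=\int Q_q\,d\mu(q),\qquad G_Q=\int\gamma_q\,d\mu(q)=h_-+A_Q\ge0
\]
define bounded operators on $L^2(\R)$. The proposition rests on the next lemma.

\begin{lemma}\label{lem:A}
For every $Q\in\cK$,
\begin{align}
\|A_Q\|_{\gS_2}^2&\le4\pi\cT(Q),\label{eq:HS}\\
\|h_+^{1/2}A_Q\|_{\gS_2}^2&\le2\pi\cT(Q)\big(\eF+\sqrt{4\pi\cT(Q)}\big).\label{eq:H1}
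\end{align}
\end{lemma}

\begin{proof}
Assume first that $\int\|Q_q\|_{\gS_2}\,d\mu<\infty$. Then
\begin{equation}\label{eq:square}
\|A_Q\|_{\gS_2}^2=2\iint_{s<s'}\Tr(Q_qQ_{q'})\,d\mu(q)\,d\mu(q').
\end{equation}
Fix $q,q'$ with $s<s'$, so that $P_s^\perp P_{s'}=0$. Let $\Pi$ be a finite-rank orthogonal projector commuting with $P_s$ and $P_{s'}$. The operators $1-\gamma_q=P_s^\perp-Q_q$ and $\gamma_{q'}=P_{s'}+Q_{q'}$ are nonnegative, hence
\[
0\le\Tr\big(\Pi(1-\gamma_q)\Pi\gamma_{q'}\big)=\Tr(\Pi P_s^\perp Q_{q'})-\Tr(\Pi P_{s'}Q_q)-\Tr(\Pi Q_q\Pi Q_{q'}).
\]
Here $P_s^\perp Q_{q'}=P_s^\perp\gamma_{q'}$ and $-P_{s'}Q_q=P_{s'}(1-\gamma_q)$. Letting $\Pi$ increase to the identity along a common eigenbasis of the two projectors, we get
\begin{equation}\label{eq:key}
\Tr(Q_qQ_{q'})\le\Tr(P_s^\perp\gamma_{q'})+\Tr\big(P_{s'}(1-\gamma_q)\big).
\end{equation}
Insert this in~\eqref{eq:square}, and integrate the first term in $q$ and the second in $q'$. Since
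\[
\int_0^{s'}P_s^\perp\,ds\le(h+s')_+,\qquad\int_s^{\infty}P_{s'}\,ds'=(h+s)_-,
\]
we recover the two terms of~\eqref{eq:e}. Thus $\|A_Q\|_{\gS_2}^2\le2\int e_Q\,d\mu$, which is~\eqref{eq:HS}.

For a general $Q\in\cK$, let $\chi_q=\one(|q|\le n)\one(|H_q|\ge1/n)$ and $Q_{n,q}=\chi_qQ_q\chi_q$. The operator $P_s+Q_{n,q}=\chi_q\gamma_q\chi_q+\chi_q^\perp P_s$ lies between $0$ and $1$, and $e_{Q_n}\le e_Q$. By~\eqref{eq:Q2}, $\|Q_{n,q}\|_{\gS_2}^2\le n\,e_Q(q)\one(|q|\le n)$, so the first case applies to $Q_n$. As $h$ has no eigenvalue, $\chi_q\to1$ strongly when $n\to\infty$. By dominated convergence, $A_{Q_n}\to A_Q$ in the weak operator topology, and~\eqref{eq:HS} follows from Fatou's lemma.

Finally, $h_+^{1/2}h_-=0$ and $G_Q\ge0$ give
\[
\|h_+^{1/2}A_Q\|_{\gS_2}^2=\|h_+^{1/2}G_Q\|_{\gS_2}^2\le\|G_Q\|\Tr(h_+G_Q)=\|G_Q\|\int\Tr(h_+\gamma_q)\,d\mu .
\]
Since $h_+\le(H_q)_+$ and $\|G_Q\|\le\eF+\|A_Q\|_{\gS_2}$, this proves~\eqref{eq:H1}.
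\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:density}]
Let $\Lambda=(1+h_+)^{1/2}$. Lemma~\ref{lem:A} bounds $\|\Lambda A_Q\|_{\gS_2}$ by the right-hand side of~\eqref{eq:rho}. The operator $\Lambda^{-1}$ is the convolution with an $L^2$ function, so $\|W\Lambda^{-1}\|_{\gS_2}=c\|W\|_{L^2}$ for $W\in L^2(\R)$. Hence $WA_Q$ is trace-class, and the formula
\begin{equation}\label{eq:dual}
2\pi\int_\R W\rho_Q=\Tr(WA_Q)=\Tr\big((W\Lambda^{-1})(\Lambda A_Q)\big),\qquad W\in L^2(\R),
\end{equation}
defines a real function $\rho_Q\in L^2(\R)$ satisfying~\eqref{eq:rho}.

To see that it is the density of $Q$, let $\chi$ be the indicator function of a bounded box $\Omega\times J\subset\R^2\times\R$. In the variable $q$, the operator $\gamma^{1/2}\chi$ has the operator-valued kernel $(2\pi)^{-1}\widehat{\one_\Omega}(q-q')\,\gamma_q^{1/2}\one_J$. Computing its Hilbert--Schmidt norm gives
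\[
\Tr_{L^2(\R^3)}(\chi\gamma\chi)=\frac{|\Omega|}{2\pi}\Tr(\one_JG_Q)=\frac{|\Omega|}{2\pi}\Tr(\one_Jh_-)+|\Omega|\int_J\rho_Q .
\]
This is finite, as the symbol of $h_-$ is integrable. Subtracting the same identity for $\gamma_0$, we find that $\chi Q\chi$ is trace-class, with trace $\int_{\Omega\times J}\rho_Q$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exist}}
\label{sec:exist}

We begin with the compactness of sets of bounded kinetic energy.

\begin{lemma}\label{lem:compact}
If $(Q_n)\subset\cK$ and $\cT(Q_n)$ is bounded, then along a subsequence $Q_n\wto Q\in\cK$, with $\cT(Q)\le\liminf\cT(Q_n)$.
\end{lemma}

\begin{proof}
Since $\|Q_{n,q}\|\le1$ and $L^1(\R^2;\gS_1)$ is separable, a subsequence satisfies~(a). The constraint $0\le\gamma_0+Q\le1$ passes to the limit. By~\eqref{eq:trace}, $\cT$ is the supremum over $N$ of the weakly-$*$ continuous functionals
\[
Q\mapsto\frac1{2\pi}\int_{|q|\le N}\sum_{j\le N}\big\langle|H_q|^{1/2}\phi_j,(Q_q^{++}-Q_q^{--})|H_q|^{1/2}\phi_j\big\rangle\,d\mu .
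\]
Therefore $\cT(Q)\le\liminf\cT(Q_n)$, and $Q\in\cK$.

The sequence in~(b) is bounded by~\eqref{eq:Q2}. By~(a), it converges against $\one_E(q)|u\rangle\langle v|$ for bounded measurable $E\subset\R^2$ and $u,v\in H^1(\R)$. These elements span a dense subspace, so~(b) holds.

By~\eqref{eq:tail}, $\int_{s>\eF+R}\|Q_{n,q}\|\,d\mu\le C/R$ uniformly in $n$. Together with~(a), this shows that $A_{Q_n}\to A_Q$ in the weak operator topology. As $\Lambda A_{Q_n}$ is bounded in $\gS_2$, it converges weakly in $\gS_2$ to $\Lambda A_Q$. Now~(c) follows from~\eqref{eq:dual}.
\end{proof}

\paragraph{Yukawa minimizers.}
Let $m>0$. We have $0\le I_{\nu,m}\le\cE_{\nu,m}(0)=\frac12D_m(\nu)$, and $\cT$ is bounded along a minimizing sequence. The map $\rho\mapsto D_m(\rho-\nu)$ is convex and continuous on $L^2(\R)$, hence weakly lower semicontinuous. The limit provided by Lemma~\ref{lem:compact} is thus a minimizer.

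\paragraph{Dependence on $m$.}
For $0<m\le m'$, we have $D_{m'}\le D_m\le(m'/m)^2D_{m'}$, and therefore
\[
I_{\nu,m'}\le I_{\nu,m}\le(m'/m)^2I_{\nu,m'}.
\]
This gives monotonicity and continuity. Moreover, $I_{\nu,m}\le\frac12D_m(\nu)\to0$ as $m\to+\infty$.

\paragraph{Coulomb minimizers and the limit $m\to0$.}
Let $\ell=\lim_{m\to0}I_{\nu,m}$, so that $\ell\le I_{\nu,0}$. If $\ell=+\infty$, then $I_{\nu,0}=\ell$ and $\cF_\nu$ is empty. Otherwise, let $m_n\downarrow0$ and let $Q_n$ minimize $\cE_{\nu,m_n}$. Since $\cT(Q_n)\le\ell$, Lemma~\ref{lem:compact} gives $Q_n\wto Q$ along a subsequence. For each fixed $m>0$,
\[
\cE_{\nu,m}(Q)\le\liminf_{n\to\infty}\cE_{\nu,m}(Q_n)\le\lim_{n\to\infty}\cE_{\nu,m_n}(Q_n)=\ell .
\]
By monotone convergence as $m\downarrow0$, we get $\cE_{\nu,0}(Q)\le\ell\le I_{\nu,0}$. Thus $Q\in\cF_\nu$ is a minimizer, and $\ell=I_{\nu,0}$.

\paragraph{Uniqueness of the density.}
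If $m\ge0$ and $Q_1,Q_2$ are minimizers of finite energy, then
\[
I_{\nu,m}\le\cE_{\nu,m}\Big(\frac{Q_1+Q_2}2\Big)=I_{\nu,m}-\frac18D_m(\rho_{Q_1}-\rho_{Q_2}),
\]
so that $\rho_{Q_1}=\rho_{Q_2}$.

\paragraph{A state of finite Coulomb energy.}
Assume that $(1+|z|)\nu\in L^1(\R)$, and let $\kappa=\int_\R\nu$. Take $N$ so large that $\theta=4\pi\kappa/(N\eF)\in[-1,1]$. Choose orthonormal functions $u_1,\dots,u_N$ with $\widehat{u_j}\in C_c^\infty(\R)$, supported in $\{k^2>2\eF\}$ if $\kappa\ge0$ and in $\{k^2<\eF\}$ if $\kappa<0$. Set
\[
Q_q=\theta\,\one(|q|^2<\eF)\sum_{j=1}^N|u_j\rangle\langle u_j|,\qquad\text{so that}\qquad\rho_Q=\frac\kappa N\sum_{j=1}^N|u_j|^2 .
\]
For $|q|^2<\eF$, the $u_j$ lie in the range of $P_s^\perp$ if $\kappa\ge0$, and in that of $P_s$ if $\kappa<0$. Hence $Q\in\cK$. The function $f=\rho_Q-\nu$ satisfies $\int f=0$ and $(1+|z|)f\in L^1(\R)$. It follows that $|\widehat f(k)|\le C\min(|k|,1)$, and $Q\in\cF_\nu$. This completes the proof of Theorem~\ref{thm:exist}.\qed

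\subsection{Proof of Theorem~\ref{thm:scf}}
\label{sec:scf}

We first solve the problem in a given potential, and then return to the nonlinear problem by convexity.

\subsubsection{The linear problem}

\begin{prop}\label{prop:linear}
Let $V\in L^2(\R)\cap L^\infty(\R)$. Then $Q_V:=\one(T+V\le\eF)-\gamma_0$ belongs to $\cK$, and it is the unique minimizer on $\cK$ of
\[
F_V(Q)=\cT(Q)+\int_\R V\rho_Q .
\]
\end{prop}

\begin{proof}
Both exponents in~\eqref{eq:rho} are smaller than $1$. Hence $F_V$ is bounded below, and $\cT$ is bounded along minimizing sequences. By Lemma~\ref{lem:compact}, a minimizer exists. It remains to show that every minimizer $Q=\gamma-\gamma_0$ equals $Q_V$. We write $L_q=H_q+V$, a self-adjoint operator with domain $H^2(\R)$.

\medskip\noindent\emph{Two variations.}
Fix $u\in H^2(\R)$ and a bounded measurable set $E\subset\R^2$. For small $t>0$, the operator $B=1-t|u\rangle\langle u|$ is a self-adjoint contraction, so $0\le B\gamma_qB\le1$. Define $\widetilde Q$ by replacing $\gamma_q$ with $B\gamma_qB$ for $q\in E$. On $E$, the change is
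\[
R_q=-t\big(|u\rangle\langle\gamma_qu|+|\gamma_qu\rangle\langle u|\big)+t^2\langle u,\gamma_qu\rangle\,|u\rangle\langle u| .
\]
By~\eqref{eq:Q2}, $\||H_q|^{1/2}\gamma_q\|\le\eF^{1/2}+e_Q(q)^{1/2}$. Thus $\gamma_qu\in H^1(\R)$ for almost every $q$, and the trace norm of $|H_q|^{1/2}R_q|H_q|^{1/2}$ is integrable on $E$. In particular, $\widetilde Q\in\cK$. Since $|H_q|(P_s^\perp-P_s)=H_q$, a term $|v\rangle\langle w|$ of $R_q$ contributes the form $\langle w,H_qv\rangle$ to $e_{\widetilde Q}(q)-e_Q(q)$. With~\eqref{eq:dual} for the potential energy, we obtain
\[
0\le2\pi\big(F_V(\widetilde Q)-F_V(Q)\big)=\int_E\Big(-2t\re\langle\gamma_qu,L_qu\rangle+t^2\langle u,\gamma_qu\rangle\langle u,L_qu\rangle\Big)d\mu .
\]
We may equally replace $1-\gamma_q$ with $B(1-\gamma_q)B$. This gives the same formula, with $1-\gamma_q$ in place of $\gamma_q$ and the opposite sign in front of the integral. Divide by $t$ and let $t\to0$. As $E$ is arbitrary,
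\begin{equation}\label{eq:signs}
\re\langle\gamma_qu,L_qu\rangle\le0\le\re\langle(1-\gamma_q)u,L_qu\rangle
\end{equation}
for almost every $q$. Both expressions are continuous in $u\in H^2(\R)$, which is separable. Hence, for $q$ outside a single null set, \eqref{eq:signs} holds for all $u\in H^2(\R)$.

\medskip\noindent\emph{Identification of $\gamma_q$.}
Fix such a $q$. We use the classical argument of Lyapunov. Let $u$ be in the range of $\one(1/n\le L_q\le n)$ for some $n$, and let $u_t=\mathrm e^{-tL_q}u$. By~\eqref{eq:signs},
\[
\frac d{dt}\langle u_t,\gamma_qu_t\rangle=-2\re\langle\gamma_qu_t,L_qu_t\rangle\ge0 .
\]
The function $t\mapsto\langle u_t,\gamma_qu_t\rangle$ is nonnegative, non-decreasing, and tends to $0$ as $t\to+\infty$. It therefore vanishes, and $\gamma_qu=0$. If $u$ is in the range of $\one(-n\le L_q\le-1/n)$, the same argument with $u_t=\mathrm e^{tL_q}u$ and $1-\gamma_q$ gives $(1-\gamma_q)u=0$.

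Consequently, $\gamma_q=\one(L_q\le0)$ as soon as $\ker L_q=\{0\}$. This holds for almost every $q$, because $L_q=h+V+s$ and $h+V$ has at most countably many eigenvalues. Thus $Q=Q_V$.
\end{proof}

\subsubsection{The nonlinear problem}

Let $m>0$ and $Q\in\cK$. The potential $V=m^{-1}\mathrm e^{-m|\cdot|}\star(\rho_Q-\nu)$ is the solution in $H^1(\R)\subset L^2(\R)\cap L^\infty(\R)$ of
\begin{equation}\label{eq:poisson}
-V''+m^2V=2(\rho_Q-\nu).
\end{equation}
It satisfies $D_m(\rho_Q-\nu,g)=\int Vg$ for $g\in L^2(\R)$. Expanding the quadratic term gives, for every $Q'\in\cK$,
\begin{equation}\label{eq:expand}
\cE_{\nu,m}(Q')-\cE_{\nu,m}(Q)=F_V(Q')-F_V(Q)+\frac12D_m(\rho_{Q'}-\rho_Q).
\end{equation}

Suppose that $Q$ minimizes $\cE_{\nu,m}$. Apply~\eqref{eq:expand} to $Q+t(Q'-Q)$, divide by $t$ and let $t\downarrow0$. As $F_V$ is affine, this shows that $Q$ minimizes $F_V$. By Proposition~\ref{prop:linear}, $Q=Q_V$, which is~\eqref{eq:scf}.

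Conversely, suppose that $Q$ solves~\eqref{eq:scf}. By Proposition~\ref{prop:linear}, the right-hand side of~\eqref{eq:expand} is positive for all $Q'\ne Q$, so $Q$ is the only minimizer of $\cE_{\nu,m}$. Since a minimizer exists by Theorem~\ref{thm:exist}, Theorem~\ref{thm:scf} follows.\qed

\appendix
\section{Proof of Theorem~\ref{thm:coulomb}}
\label{app}

If $m\ge0$, $Q\in\cK$ and $V\in H^1(\R)$ satisfy~\eqref{eq:poisson}, then
\begin{equation}\label{eq:field}
D_m(\rho_Q-\nu)=\frac12\int_\R\big(|V'|^2+m^2V^2\big)=\int_\R V\rho_Q-\langle\nu,V\rangle .
\end{equation}
In particular, a solution $Q$ of~\eqref{eq:scf0} belongs to $\cF_\nu$, and~\eqref{eq:expand} holds with $m=0$ for $Q'\in\cF_\nu$. As above, $Q$ is then the only minimizer of $\cE_{\nu,0}$, and Theorem~\ref{thm:exist}(3) gives the convergence of the whole family $Q_{\nu,m}$. It therefore suffices to construct one solution.

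\paragraph{A bound on the Yukawa potentials, uniform in $m$.}
Let $(Q,V)$ solve~\eqref{eq:scf}, and write $A=A_Q$ and $G=G_Q$. Below, $C$ does not depend on $m$. Since $I_{\nu,m}\le I_{\nu,0}<\infty$, \eqref{eq:HS} and~\eqref{eq:field} give
\[
\|A\|_{\gS_2}+\|G\|+\|V'\|_{L^2}\le C .
\]
Integrating $\gamma_q=\one(h+V+s\le0)$ over $q$ yields $G=(h+V)_-$. Hence
\[
(h_++V+A)G=(h+V+G)G=0 .
\]
Multiplying on the left by $h_-$ and using $G=h_-+A$, we find $h_-Vh_-=-h_-(VA+AG)$. Therefore
\[
\|h_-Vh_-\|_{\gS_2}\le C(1+\|V\|_{L^\infty}).
\]
On the other hand, with $g(k)=(\eF-k^2/2)_+^2$,
\[
\|h_-Vh_-\|_{\gS_2}^2=\frac1{2\pi}\int_\R|\widehat V(k)|^2\,(g\star g)(k)\,dk .
\]
The function $g\star g$ is continuous, nonnegative, and positive at $0$. Thus $(g\star g)(k)+k^2$ has a positive lower bound, and
\[
\|V\|_{L^2}\le C\big(\|h_-Vh_-\|_{\gS_2}+\|V'\|_{L^2}\big)\le C(1+\|V\|_{L^\infty})\le C\big(1+\|V\|_{L^2}^{1/2}\big),
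\]
where we used $\|V\|_{L^\infty}^2\le\|V\|_{L^2}\|V'\|_{L^2}$. We conclude that $\|V\|_{H^1}\le C$.

\paragraph{Passage to the limit.}
By this bound and Lemma~\ref{lem:compact}, there is a sequence $m_n\downarrow0$ along which the solutions $(Q_n,V_n)$ of~\eqref{eq:scf} satisfy $Q_n\wto Q$ and $V_n\to V$ weakly in $H^1(\R)$. Passing to the limit in~\eqref{eq:poisson} gives $-V''=2(\rho_Q-\nu)$. By~\eqref{eq:field} and Proposition~\ref{prop:linear}, for every $Q'\in\cK$,
\[
F_V(Q)=\cT(Q)+\frac12\|V'\|_{L^2}^2+\langle\nu,V\rangle\le\liminf_{n\to\infty}F_{V_n}(Q_n)\le\lim_{n\to\infty}F_{V_n}(Q')=F_V(Q').
\]
Proposition~\ref{prop:linear} now shows that $Q=Q_V$, so that $(Q,V)$ solves~\eqref{eq:scf0}.\qed

\end{document}
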